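\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\nExt}{nExt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[$n\mathbb{Z}$-cluster tilting subcategories]{A short proof of the characterisation of $n\mathbb{Z}$-cluster tilting subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi and Nasr-Isfahani characterised the $n\mathbb{Z}$-cluster tilting subcategories of an exact category by long exact sequences of extension groups. We give a short proof in which both implications are read off from one four-term exact sequence. We also reprove their theorem on representing Yoneda extensions by $n$-exact sequences, using pullbacks and pushouts in the given category in place of the Gabriel--Quillen embedding.
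\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
The $n$-cluster tilting subcategories of Iyama \cite{I1,I2} are the setting of higher Auslander--Reiten theory. In such a subcategory $\M$ the role of short exact sequences is played by $n$-exact sequences, whose properties were axiomatised by Jasso \cite{J}. In general these do not induce long exact sequences of extension groups. Call $\M$ an \emph{$n\Z$-cluster tilting subcategory} if $\Ext^q(\M,\M)=0$ for all $q\notin n\Z$. Ebrahimi and Nasr-Isfahani showed that this is exactly the missing condition. The terminology is explained in Section 2.

\begin{theorem}[{\cite[Theorem 1.1]{EN}}]\label{1.1}
For an $n$-cluster tilting subcategory $\M$ of an exact category $\E$, the following are equivalent.
\begin{itemize}
\item[(1)] $\M$ is $n\Z$-cluster tilting.
\item[(2)] Each $n$-exact sequence $Y^0\to\cdots\to Y^{n+1}$ and each $X\in\M$ give an exact sequence
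\begin{align*}
0&\to \Hom(X,Y^0)\to \Hom(X,Y^1)\to\cdots\to\Hom(X,Y^{n+1})\\
&\to \Ext^n(X,Y^0)\to \Ext^n(X,Y^1)\to\cdots\to\Ext^n(X,Y^{n+1})\\
&\to \Ext^{2n}(X,Y^0)\to\cdots.
\end{align*}
\item[(3)] Each $n$-exact sequence $Y^0\to\cdots\to Y^{n+1}$ and each $X\in\M$ give an exact sequence
\begin{align*}
0&\to \Hom(Y^{n+1},X)\to \Hom(Y^n,X)\to\cdots\to\Hom(Y^0,X)\\
&\to \Ext^n(Y^{n+1},X)\to \Ext^n(Y^n,X)\to\cdots\to\Ext^n(Y^0,X)\\
&\to \Ext^{2n}(Y^{n+1},X)\to\cdots.
\end{align*}
\end{itemize}
\end{theorem}

For modules over a dualizing variety this is due to Iyama and Jasso \cite[Definition-Proposition 2.15]{IJ}, whose argument needs syzygies and cosyzygies. The only proof we know for a general exact category is that of \cite{EN}. For $(1)\Rightarrow(2)$ it determines in which degrees the images of an $n$-exact sequence can have extensions with $\M$. For $(2)\Rightarrow(1)$ it rebuilds a representative of a nonzero extension term by term, by the method of \cite[Theorem 3.5]{EN}.

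Our proof needs neither step. We cut an $n$-exact sequence at one of its images and apply the same four-term exact sequence to the two pieces. The two resulting statements (Lemma \ref{cut}) give each implication in a few lines. The four-term sequence is classical dimension shifting; compare \cite[Lemma 3.5]{I3} and \cite[Proposition 2.2]{JK}. From \cite{EN} we keep the idea of inducting on the degree and testing an extension against a suitably chosen $n$-exact sequence.

The second main result of \cite{EN} extends a theorem of Iyama \cite[Appendix A]{I1}.

\begin{theorem}[{\cite[Theorem 1.2]{EN}}]\label{1.2}
Let $\M$ be $n$-cluster tilting in an exact category $\E$, and let $X,A\in\M$.
\begin{itemize}
\item[(1)] Each class in $\Ext^n(X,A)$ is represented by an $n$-exact sequence. This sequence is unique up to a homotopy equivalence that is the identity on $A$ and on $X$.
\item[(2)] If $\M$ is $n\Z$-cluster tilting and $k\geq1$, then each class in $\Ext^{kn}(X,A)$ is represented by a splice of $k$ $n$-exact sequences.
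\end{itemize}
\end{theorem}

In \cite{EN} this is derived from the Gabriel--Quillen embedding for $n$-exact categories \cite{E} and an equivalence between two localised functor categories. We stay inside $\E$. Pullbacks first move all terms but one into $\M$. Pushouts then carry the exceptional term to the other end of the sequence, and at each step it gains one degree of $\Ext$-vanishing. This use of pushouts and approximations is akin to Jasso's construction of $n$-pushouts \cite{J}. For uniqueness we follow Iyama's argument, as presented in \cite[Proposition 3.6]{EN}.

Section 2 contains the definitions and two lemmas on approximations. Theorem \ref{1.1} is proved in Section 3 and Theorem \ref{1.2} in Section 4. Both proofs assume only the exact category axioms and the basic properties of Yoneda $\Ext$. In Section 5 we deduce the intrinsic form of Theorem \ref{1.1}, on which the notions of $n\Z$-abelian and $n\Z$-exact category rest.

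\subsection{Notation}
We fix an integer $n\geq1$ and an exact category $\E$, which need not be small or weakly idempotent complete. Subcategories are full. We write $\Ext^q$ for $\Ext^q_\E$, with $\Ext^0=\Hom$ and $\Ext^q=0$ for $q<0$. Yoneda products are written like composites of morphisms. Numbered references to \cite{EN} are to the arXiv version of February 2022.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
In this section we fix our conventions and construct the $n$-exact sequences that will be needed.

\subsection{Extensions}
For $r\geq1$, an \emph{$r$-fold extension} is a complex
\[
S:\quad S^0\xrightarrow{d^0}S^1\xrightarrow{d^1}\cdots\to S^r\xrightarrow{d^r}S^{r+1}
\]
obtained by splicing conflations
\begin{equation}\label{pieces}
C^{i-1}\overset{\iota^{i-1}}{\rightarrowtail}S^i\overset{\pi^i}{\twoheadrightarrow}C^i\qquad(1\leq i\leq r),
\end{equation}
where $C^0=S^0$ and $C^r=S^{r+1}$. Thus $d^i=\iota^i\pi^i$, with $\pi^0$ and $\iota^r$ taken to be identities. Its class $[S]\in\Ext^r(S^{r+1},S^0)$ is the product of the classes of the conflations \eqref{pieces}.

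We use the following standard facts; see \cite[Chapter XII]{Mac}, \cite[Chapter 6]{FS} and \cite[Section 2]{B}.
\begin{itemize}
\item A conflation induces a long exact sequence of $\Ext$ groups in each variable. Up to sign, the connecting maps are multiplication by its class. In particular $d^0[S]=0$ and $[S]d^r=0$.
\item A chain map $f:S\to S'$ of $r$-fold extensions satisfies $f^0[S]=[S']f^{r+1}$.
\item A pushout of an inflation is an inflation with the same cokernel.
\end{itemize}

\subsection{$n$-cluster tilting subcategories}
A morphism $E\to M$ with $M\in\M$ is a \emph{left $\M$-approximation} if every morphism from $E$ to an object of $\M$ factors through it. Right approximations are dual.

\begin{definition}[{\cite[Definition 4.13]{J}}]
A subcategory $\M\subseteq\E$ is \emph{$n$-cluster tilting} if every object of $\E$ has a left $\M$-approximation that is an inflation and a right $\M$-approximation that is a deflation, and
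\begin{align*}
\M&=\{E\in\E\mid \Ext^i(E,\M)=0\text{ for }0<i<n\}\\
&=\{E\in\E\mid \Ext^i(\M,E)=0\text{ for }0<i<n\}.
\end{align*}
\end{definition}

From now on $\M$ is such a subcategory. By an \emph{$n$-exact sequence} we mean an admissible one in the sense of \cite[Theorem 4.14]{J}, that is, an $n$-fold extension $Y$ with all terms in $\M$ (see also Remark \ref{wic}). The connecting maps in Theorem \ref{1.1} are multiplication by $[Y]$.

For $0\leq r\leq n-1$ put
\[
\M_r=\{E\in\E\mid\Ext^i(E,\M)=0\text{ for }1\leq i\leq r\}.
\]
These subcategories are closed under extensions, and
\[
\E=\M_0\supseteq\M_1\supseteq\cdots\supseteq\M_{n-1}=\M.
\]
The next lemma is the usual step in the construction of coresolutions by $\M$, as in \cite{I1,J}.

\begin{lemma}\label{step}
If $r<n-1$ and $B\in\M_r$, there is a conflation $B\rightarrowtail M\twoheadrightarrow L$ with $M\in\M$ and $L\in\M_{r+1}$.
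\end{lemma}
\begin{proof}
Let $B\rightarrowtail M$ be a left $\M$-approximation. For $N\in\M$ and $0\leq i\leq r$ we have an exact sequence
\[
\Ext^i(M,N)\to\Ext^i(B,N)\to\Ext^{i+1}(L,N)\to\Ext^{i+1}(M,N)=0.
\]
The first map is onto: for $i=0$ by the approximation property, and for $i>0$ because its target is zero. So $\Ext^{i+1}(L,N)=0$.
\end{proof}

\begin{lemma}\label{kill}
Let $X\in\E$, $A\in\M$ and $\xi\in\Ext^t(X,A)$ with $t\geq1$. There is an $n$-exact sequence $Y$ with $Y^0=A$ and $d^0\xi=0$.
\end{lemma}
\begin{proof}
The first map $A\rightarrowtail E$ of a representative of $\xi$ annihilates $\xi$. Let $d^0$ be its composite with an inflation $E\rightarrowtail Y^1$, where $Y^1\in\M$, and let $C^1\in\M_0$ be the cokernel of $d^0$. For $j=2,\dots,n$, Lemma \ref{step} gives conflations $C^{j-1}\rightarrowtail Y^j\twoheadrightarrow C^j$ with $Y^j\in\M$ and $C^j\in\M_{j-1}$. Since $C^n\in\M_{n-1}=\M$, they splice to an $n$-exact sequence.
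\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Long exact sequences}
In this section we prove Theorem \ref{1.1}. Fix $X\in\M$ and write $T^q=\Ext^q(X,-)$.

\begin{lemma}\label{four}
Let $S$ be an $r$-fold extension and $q\in\Z$. If $T^sS^i=0$ for $q<s<q+r$ and $1\leq i\leq r$, then
\[
T^qS^r\to T^qS^{r+1}\xrightarrow{[S]}T^{q+r}S^0\to T^{q+r}S^1
\]
is exact.
\end{lemma}
\begin{proof}
Up to sign, the middle map is the composite of the connecting maps
\[
T^qC^r\to T^{q+1}C^{r-1}\to\cdots\to T^{q+r}C^0.
\]
Each of them lies in an exact sequence
\[
T^sS^i\to T^sC^i\to T^{s+1}C^{i-1}\to T^{s+1}S^i\qquad(s=q+r-i).
\]
So all but the first are injective, and all but the last are surjective. Hence the composite has the kernel of the first and the image of the last.
\end{proof}

For an integer $t$, consider the following condition on $X$:
\[
(V_t)\qquad T^q(\M)=0\ \text{ for all }q<t\text{ with }q\notin n\Z.
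\]
Condition $(V_n)$ always holds, and $\M$ is $n\Z$-cluster tilting exactly when every $X\in\M$ satisfies $(V_t)$ for all $t$.

\begin{lemma}\label{cut}
Let $Y$ be an $n$-exact sequence, with $C^j$, $\iota^j$, $\pi^j$ as in \eqref{pieces}. Let $m\in n\Z$ and $0<j<n$, and assume $(V_{m+j})$. Then there are exact sequences
\begin{gather}
T^mY^j\xrightarrow{\pi^j}T^mC^j\xrightarrow{\delta}T^{m+j}Y^0\xrightarrow{d^0}T^{m+j}Y^1,\label{left}\\
0\to T^mC^j\xrightarrow{\iota^j}T^mY^{j+1}.\label{right}
\end{gather}
\end{lemma}
\begin{proof}
Cut $Y$ at $C^j$ into the two extensions
\[
Y^0\to\cdots\to Y^j\to C^j\qquad\text{and}\qquad C^j\to Y^{j+1}\to\cdots\to Y^{n+1}.
\]
Lemma \ref{four} for the first, with $r=j$ and $q=m$, is \eqref{left}. Lemma \ref{four} for the second, with $r=n-j$ and $q=m-n+j$, gives \eqref{right}, because $T^{m-n+j}Y^{n+1}=0$.
\end{proof}

\begin{proposition}\label{main}
Let $m\geq0$ be a multiple of $n$.
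\begin{itemize}
\item[(a)] If $(V_{m+n})$ holds, then every $n$-exact sequence $Y$ gives an exact sequence
\[
T^mY^0\to T^mY^1\to\cdots\to T^mY^{n+1}\xrightarrow{[Y]}T^{m+n}Y^0\to T^{m+n}Y^1.
\]
\item[(b)] Let $0<j<n$ and assume $(V_{m+j})$. If $T^mY^j\to T^mY^{j+1}\to T^mY^{j+2}$ is exact for every $n$-exact sequence $Y$, then $T^{m+j}(\M)=0$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Exactness at $T^mY^{n+1}$ and $T^{m+n}Y^0$ is Lemma \ref{four} for $Y$. For $0<j<n$ we have $T^{m+j}Y^0=0$, so Lemma \ref{cut} shows that $T^m\pi^j$ is surjective and $T^m\iota^j$ is injective. As $\pi^0$ and $\iota^n$ are identities, we get, for $1\leq j\leq n$,
\[
\Ker T^md^j=\Ker T^m\pi^j=\Imm T^m\iota^{j-1}=\Imm T^md^{j-1}.
\]

(b) Let $A\in\M$ and $\xi\in T^{m+j}A$. By Lemma \ref{kill}, choose $Y$ with $Y^0=A$ and $d^0\xi=0$. By \eqref{left}, $\xi=\delta c$ for some $c\in T^mC^j$. Since $d^{j+1}\iota^jc=0$, the hypothesis gives $y\in T^mY^j$ with $\iota^jc=d^jy=\iota^j\pi^jy$. Then $c=\pi^jy$ by \eqref{right}, and so $\xi=\delta\pi^jy=0$.
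\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
$(1)\Rightarrow(2)$. Join the sequences of Proposition \ref{main}(a) for $m=0,n,2n,\dots$. The first map is injective because $d^0$ is a monomorphism.

$(2)\Rightarrow(1)$. For each $X\in\M$ we prove $(V_t)$ by induction on $t\geq n$. The step from $t$ to $t+1$ is empty if $t\in n\Z$, and otherwise it is Proposition \ref{main}(b) with $t=m+j$.

Condition (1) is self-dual, so $(1)\Leftrightarrow(3)$ follows by passing to $\E^{\mathrm{op}}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Yoneda extensions}
In this section we prove Theorem \ref{1.2}. Only one operation on extensions is required, together with its dual.

\begin{lemma}\label{move}
Let $S$ be an $r$-fold extension, let $1\leq j<r$, and let $S^j\rightarrowtail M\twoheadrightarrow L$ be a conflation. Replacing $S^j\to S^{j+1}$ by its pushout $M\to P$ along $S^j\rightarrowtail M$ gives an $r$-fold extension with the same class. Moreover there is a conflation $S^{j+1}\rightarrowtail P\twoheadrightarrow L$.
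\end{lemma}
\begin{proof}
Form two pushout squares
\[
\xymatrix{
S^j\ar[r]^{\pi^j}\ar[d] & C^j\ar[r]^{\iota^j}\ar[d] & S^{j+1}\ar[d]\\
M\ar[r] & D\ar[r] & P.
}
\]
The vertical maps are inflations with cokernel $L$, and $D\to P$ is an inflation with cokernel $C^{j+1}$. The composite $C^{j-1}\rightarrowtail S^j\rightarrowtail M$ is an inflation. Its cokernel is $M\to D$, because $\pi^j$ is the cokernel of $\iota^{j-1}$ and the left square is a pushout. So the new complex is an $r$-fold extension. The outer vertical maps, with identities in the other degrees, form a chain map to it from $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
\emph{Existence in} (1). Let $A\to E^1\to\cdots\to E^n\to X$ represent the given class. We modify it in two passes and keep the names of its terms.

For $j=n,n-1,\dots,2$ in turn, apply the dual of Lemma \ref{move} to a deflation from an object of $\M$ onto $E^j$. This changes only $E^{j-1}$ and $E^j$, and puts $E^j$ in $\M$. Afterwards the following statement holds for $j=1$:
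\[
(*_j)\qquad E^j\in\M_{j-1},\text{ and all other terms lie in }\M.
\]
Suppose that $(*_j)$ holds with $j<n$. Lemma \ref{step} gives a conflation $E^j\rightarrowtail M\twoheadrightarrow L$ with $M\in\M$ and $L\in\M_j$. Lemma \ref{move} replaces $E^j$ by $M$, and $E^{j+1}$ by an extension of $L$ by $E^{j+1}$, which lies in $\M_j$. This gives $(*_{j+1})$. Finally, $(*_n)$ says that all terms lie in $\M$.

\emph{Uniqueness in} (1). Since $(V_n)$ always holds, Proposition \ref{main}(a) with $m=0$ and its dual give exact sequences
\begin{gather}
0\to\Hom(M,Y^0)\to\cdots\to\Hom(M,Y^{n+1})\to\Ext^n(M,Y^0),\label{cov}\\
\Hom(Y^1,M)\to\Hom(Y^0,M)\to\Ext^n(Y^{n+1},M)\label{contra}
\end{gather}
for every $n$-exact sequence $Y$ and every $M\in\M$.

Let $Y$ and $Z$ be $n$-exact sequences with the same class $\xi\in\Ext^n(X,A)$. Since $\xi d_Y^n=0$, sequence \eqref{cov} for $Z$ lets us lift $1_X$, one degree at a time, to a chain map $f:Y\to Z$. Then $f^0\xi=\xi$, so \eqref{contra} gives $s:Y^1\to A$ with $1-f^0=sd_Y^0$. Replacing $f^0$ by $1$ and $f^1$ by $f^1+d_Z^0s$, we obtain a chain map $f$ that is the identity on both ends. Likewise there is such a map $g:Z\to Y$.

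The chain map $u=1-gf$ has $u^{n+1}=0$. Put $h^{n+1}=0$. For $i=n,\dots,0$ in turn, $d^i(u^i-h^{i+1}d^i)=0$, so \eqref{cov} gives $h^i$ with $u^i-h^{i+1}d^i=d^{i-1}h^i$, the right side being zero for $i=0$. Thus $gf$ is homotopic to the identity, and by symmetry so is $fg$.

\emph{Proof of} (2). We use induction on $k$, and need only that $X$ satisfies $(V_{kn})$. The case $k=1$ is (1). Let $k\geq2$ and $\xi\in\Ext^{kn}(X,A)$. Choose $Y$ as in Lemma \ref{kill}. By Proposition \ref{main}(a), $\xi=[Y]\eta$ for some $\eta\in\Ext^{(k-1)n}(X,Y^{n+1})$, and the induction hypothesis applies to $\eta$.
\end{proof}

\begin{remark}\label{wic}
Kvamme \cite[Section 8]{Kv2} pointed out that, if $\E$ is not weakly idempotent complete, our class of $n$-exact sequences has to be enlarged to form an $n$-exact structure. One adds the complexes $Y'$ in $\M$, in degrees $0,\dots,n+1$, that are homotopy equivalent to one of our sequences $Y$. This does not affect the results. Transport $[Y]$ along the equivalence to a class $[Y']$. Proposition \ref{main}(a) says that $H^j(T^mY)=0$ for $1\leq j\leq n$ and that $[Y]$ induces an isomorphism $H^{n+1}(T^mY)\to H^0(T^{m+n}Y)$. These statements are homotopy invariant, so Theorem \ref{1.1} and the sequences \eqref{cov} and \eqref{contra} extend to $Y'$. The uniqueness argument then applies as well. In particular $Y'$ is homotopy equivalent, with fixed ends, to a sequence of the original class.
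\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$n\mathbb{Z}$-abelian and $n\mathbb{Z}$-exact categories}
In this section we replace the groups $\Ext^{kn}$ by groups defined within $\M$. Following \cite[Section 5.2]{Lu} and \cite[Section 5]{EN}, let $\nExt^k(X,A)$ be the group of Yoneda classes, formed in $\M$, of splices of $k$ $n$-exact sequences from $A$ to $X$. Put $\nExt^0=\Hom$. Addition is the Baer sum, and splicing gives an associative biadditive product. Regarding a splice as a $kn$-fold extension in $\E$ defines natural homomorphisms
\[
\mu_k:\nExt^k(X,A)\to\Ext^{kn}(X,A),
\]
which respect products.

\begin{lemma}\label{mu}
If $X\in\M$ satisfies $(V_{kn})$, then $\mu_k$ is bijective for all $A\in\M$.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial and the case $k=1$ is Theorem \ref{1.2}(1). Let $k\geq2$. Surjectivity was shown in the proof of Theorem \ref{1.2}(2). Write an element of the kernel as $Y\beta$, where $Y$ is an $n$-exact sequence and $\beta\in\nExt^{k-1}(X,Y^{n+1})$. Then $[Y]\mu_{k-1}(\beta)=0$, so $\mu_{k-1}(\beta)$ lies in the image of $d^n$ by Proposition \ref{main}(a). By induction $\mu_{k-1}$ is bijective, so $\beta=d^n\gamma$ for some $\gamma\in\nExt^{k-1}(X,Y^n)$. Hence $Y\beta=(Yd^n)\gamma=0$, since $\mu_1(Yd^n)=[Y]d^n=0$.
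\end{proof}

Let $(2')$ and $(3')$ be conditions (2) and (3) of Theorem \ref{1.1} with $\nExt^k$ in place of $\Ext^{kn}$. These make sense in any $n$-exact or $n$-abelian category, and such a category is called \emph{$n\Z$-exact} or \emph{$n\Z$-abelian} when both hold \cite[Definition 5.2]{EN}.

\begin{theorem}[{\cite[Theorem 5.1]{EN}}]\label{5.2}
For an $n$-cluster tilting subcategory $\M$ of $\E$, each of $(2')$ and $(3')$ holds if and only if $\M$ is $n\Z$-cluster tilting.
\end{theorem}
\begin{proof}
By duality it suffices to treat $(2')$. If $\M$ is $n\Z$-cluster tilting, Lemma \ref{mu} identifies $(2')$ with (2), which holds by Theorem \ref{1.1}. Conversely, assume $(2')$ and suppose that $X$ satisfies $(V_t)$, where $t=kn+j$ and $0<j<n$. Lemma \ref{mu} gives $\nExt^k(X,-)\cong T^{kn}$ on $\M$. So Proposition \ref{main}(b) applies and yields $(V_{t+1})$. By induction $(V_t)$ holds for all $t$.
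\end{proof}

\begin{remark}
Every small $n$-abelian category is equivalent to an $n$-cluster tilting subcategory of an abelian category \cite{EN1,Kv1}. As in \cite{EN}, combining this with Theorem \ref{5.2} shows that the small $n\Z$-abelian categories are, up to equivalence, the small $n\Z$-cluster tilting subcategories of abelian categories.
\end{remark}

\end{document}
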